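\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{The Discrete Coagulation-Fragmentation Equation with Growth, Decay and Sedimentation up to the Gelation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We consider the discrete coagulation--fragmentation equation with growth, decay and sedimentation. Banasiak, Joel and Shindin proved that it is globally well posed if the coagulation kernel is dominated by a power, less than one, of the rates of the linear processes. We show that the kernel need only be small compared with $i\lambda_i+j\lambda_j$, where $\lambda_i$ is the effective rate at which $i$-clusters are broken up or removed, and that this order is optimal. We determine exactly which moments of the initial datum guarantee uniqueness. Finite mass alone does not, but it does suffice, for all exponents below the threshold, if the coefficients vary regularly with the size, as power laws do.
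\end{abstract}

\section{Introduction}

A population of clusters redistributes its mass in two basic ways: two clusters stick together, or one falls into pieces. When each cluster consists of a whole number of identical units, the monomers, the kinetic description going back to Smoluchowski \cite{Smo} leads to an infinite system of ordinary differential equations. If the units are living cells, as in phytoplankton aggregates \cite{AF,Jack}, a cluster can also gain or lose a unit through a birth or a death, or sink out of the system. The numbers $f_i(t)$ of clusters of size $i\ge1$ then satisfy
\begin{equation}\label{eq}
\begin{split}
\frac{df_i}{dt}&=g_{i-1}f_{i-1}+d_{i+1}f_{i+1}-\theta_if_i+\sum_{j>i}a_jb_{i,j}f_j\\
&\quad+\frac12\sum_{j<i}k_{i-j,j}f_{i-j}f_j-\sum_{j\ge1}k_{i,j}f_if_j,\qquad f_i(0)=\mathring f_i,
\end{split}
\end{equation}
where $\theta_i=a_i+g_i+d_i+s_i$ and $g_0f_0=0$. Here $g_i$, $d_i$, $s_i$ and $a_i$ are the rates of growth, decay, sedimentation and fragmentation, $k_{i,j}=k_{j,i}$ is the coagulation kernel, and $b_{j,i}$ is the mean number of $j$-clusters left by the break-up of an $i$-cluster. All coefficients are non-negative, $a_1=0$, $b_{j,i}=0$ for $j\ge i$, and $\sum_{j<i}jb_{j,i}=i$ for $i\ge2$. General background can be found in \cite{BLL}.

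Banasiak, Joel and Shindin \cite[Theorems 3.4 and 3.7]{BJS} proved that \eqref{eq} has a unique global classical solution if
\begin{equation}\label{old}
\begin{gathered}
\liminf_{i\to\infty}\frac{a_i}{\theta_i}\Bigl(1-\sum_{j<i}\Bigl(\frac ji\Bigr)^{p_0}b_{j,i}\Bigr)>0,\qquad
\sup_i\Bigl(\frac{g_i-d_i}{i}-s_i\Bigr)<\infty,\\
k_{i,j}\le\kappa\bigl((1+\theta_i)^\alpha+(1+\theta_j)^\alpha\bigr)
\end{gathered}
\end{equation}
for some $p_0>1$ and $0<\alpha<1$, and if $\sum_ii^p(1+\theta_i)^\alpha\mathring f_i<\infty$ for some $p>1$. They treat coagulation as a perturbation of an analytic semigroup. This approach has been carried over to continuous sizes \cite{Ban20,BL20}, to models with spatial diffusion \cite{Shi}, and to $\ell^1$ spaces with general weights \cite{KL}. The results of \cite{Ban20,Shi} again require the kernel to be dominated by a power, less than one, of the fragmentation rate.

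Compactness methods reach further for special coefficients, in the absence of growth, decay and sedimentation. Mass-conserving solutions exist for kernels of at most linear growth \cite{BC,Lau02}. For
\begin{equation}\label{power}
k_{i,j}=i^\mu j^\nu+i^\nu j^\mu,\qquad a_i=i^\gamma,
\end{equation}
and the continuous counterparts of these rates, they exist if $0\le\mu,\nu\le1$ and $\mu+\nu<1+\gamma$, see \cite{dC,ELMP} and the survey in \cite{Lau19}. By comparison, \eqref{old} requires $\mu+\nu<\gamma$. For $\mu+\nu>1+\gamma$ mass may escape to infinite sizes, which is called gelation \cite{EMP,ELMP}. On the borderline the outcome can depend on the mass \cite{VZ,Lau19,Van}.

Less is known about uniqueness. The results that we know of for superlinear kernels require either additional moments of the datum or stronger fragmentation than is needed for existence, see e.g. \cite{dC,GW,Lau19}. For regular kernels of homogeneity at most one, Fournier and Lauren\c cot \cite{FL} obtained uniqueness for pure coagulation from a single moment, by means of a Wasserstein-type distance. Cepeda \cite{Cep} added bounded fragmentation and noted that the method does not extend to unbounded rates. An example of non-uniqueness for pure coagulation is due to Norris \cite{Nor}.

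Our aim is to find the true range of well-posedness of \eqref{eq}. We measure the linear processes by the single rate
\begin{equation}\label{lambda}
\lambda_i=1+s_i+\frac{d_i}{i}+a_i\delta_i,\qquad \delta_i=1-\sum_{j<i}\Bigl(\frac ji\Bigr)^2b_{j,i},
\end{equation}
and keep the second condition of \eqref{old}, which cannot be dropped. There are three results.

First, every datum with a finite moment of some order $p>1$ has a global solution if, roughly,
\[
k_{i,j}=O(i+j)+o(i\lambda_i+j\lambda_j),\qquad g_i=O(i)+o(i\lambda_i).
\]
No structure of $b_{j,i}$ is needed, and the rates need be neither monotone nor polynomially bounded. The statement is false if $o$ is replaced by $O$.

Second, suppose also that $k_{i,j}\le\kappa(i^r\lambda_i+j^r\lambda_j)$ with $r\le1$, and that $\lambda_i$ grows at least like a power of $i$. Then all such problems are uniquely solvable for all data with a finite moment of order $p\ge1$ if and only if $p\ge1+r$ and $(r,p)\notin\{(0,1),(1,2)\}$.

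Third, if $r<1$ and the coefficients have the smoothness of power laws, then finite mass is enough for existence and uniqueness. This covers \eqref{power}, with uniform binary fragmentation, for all $\mu,\nu\ge0$ with $\mu+\nu<1+\gamma$.

Section \ref{secPre} contains the assumptions and the estimates of the linear part. Section \ref{secGlo} is devoted to well-posedness. Its moment bounds follow the pattern of \cite{dC,ELMP}, its first stability estimate is of the weighted $\ell^1$ type used in \cite{BC}, and the idea of testing against Lipschitz sequences comes from \cite{FL}. Section \ref{secEx} gives the examples that establish optimality.

\section{Preliminaries}\label{secPre}

\subsection{The linear part}

For $p\ge0$, let $X_p$ be the space of sequences with $\|f\|_p=\sum_{i\ge1}i^p|f_i|<\infty$, and let $X_p^+$ be its positive cone. Sequences are multiplied termwise, $\langle f,\phi\rangle=\sum_if_i\phi_i$ and $\nabla\phi_i=\phi_{i+1}-\phi_i$. The letters $c,C$ denote positive constants that may change from line to line.

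Throughout the paper we assume that there is a positive sequence $\rho$ with
\begin{equation}\tag{A0}\label{A0}
k_{i,j}\le\rho_i+\rho_j,\qquad g_i+\rho_i\le Ci\lambda_i .
\end{equation}
The main hypotheses are
\begin{gather}
\text{for each $\eps>0$ there is $C_\eps$ such that }\ g_i+\rho_i\le i(C_\eps+\eps\lambda_i),\tag{A1}\label{A1}\\
g_i-d_i-is_i\le\omega i\ \text{ for some }\omega\ge0.\tag{A2}\label{A2}
\end{gather}
Some statements also use, for $r\le1$ and $\gamma>0$,
\begin{gather}
\rho_i\le\kappa i^r\lambda_i,\tag{K$_r$}\label{K}\\
\lambda_i\ge ci^\gamma.\tag{P}\label{P}
\end{gather}
Condition (K$_1$) always holds. If $r<\sigma$, then \eqref{K} gives, for each $\eps>0$,
\begin{equation}\label{absorb}
\rho_i\le\eps i^\sigma\lambda_i+C_\eps .
\end{equation}

For $i\ge2$ the numbers $\pi_{j,i}=jb_{j,i}/i$, $j<i$, add up to one, and $\delta_i=\sum_j\pi_{j,i}(1-j/i)$. Hence $\delta_i\ge1/i$ and $\pi_{j,i}\le(j+1)\delta_i$, so that
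\begin{equation}\label{crude}
\theta_i\le Ci\lambda_i,\qquad k_{i,j}+a_jb_{i,j}\le C_i\,j\lambda_j .
\end{equation}
The formal adjoint of the linear part of \eqref{eq} acts on sequences with $\phi_0=0$ by
\begin{equation}\label{L}
\cL\phi_i=g_i\nabla\phi_i-d_i\nabla\phi_{i-1}-s_i\phi_i-ia_i\sum_{j<i}\pi_{j,i}\Bigl(\frac{\phi_i}{i}-\frac{\phi_j}{j}\Bigr).
\end{equation}
Its diagonal entries are $-\theta_i$ and its other entries are non-negative. We use the weights
\[
w^{(\sigma)}_i=i^\sigma\quad(\sigma>1),\qquad w^{(\sigma)}_i=2i-i^\sigma\quad(0<\sigma<1).
\]
Those of the second kind are equivalent to the mass, yet the linear processes dissipate them.

\begin{lemma}\label{lmW}
Assume \eqref{A1} and \eqref{A2}, and let $w=w^{(\sigma)}$ with $\sigma>0$, $\sigma\ne1$. Then
\begin{equation}\label{lyap}
\cL w_i\le Cw_i-ci^\sigma\lambda_i,\qquad i\ge1.
\end{equation}
\end{lemma}

\begin{proof}
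(a) Let $\sigma>1$ and $c_\sigma=\min\{1,\sigma-1\}$. We have $i^\sigma-(i-1)^\sigma\ge i^{\sigma-1}$ and $1-x^{\sigma-1}\ge c_\sigma(1-x)$ on $[0,1]$. Therefore
\[
\cL w_i\le\sigma2^{\sigma-1}g_ii^{\sigma-1}-c_\sigma i^\sigma(\lambda_i-1),
\]
and \eqref{A1} absorbs the first term.

(b) Let $\sigma<1$. Now $i^\sigma-(i-1)^\sigma\le i^{\sigma-1}$ and $x^{\sigma-1}-1\ge(1-\sigma)(1-x)$, whence
\[
\cL w_i\le2(g_i-d_i-is_i)+i^{\sigma-1}(d_i+is_i)-(1-\sigma)i^\sigma a_i\delta_i .
\]
Split the factor $2$ into $2(1-i^{\sigma-1})+2i^{\sigma-1}$ and apply \eqref{A2} to the first part. This gives
\[
\cL w_i\le2\omega i+2g_ii^{\sigma-1}-(1-\sigma)i^\sigma(\lambda_i-1),
\]
and we conclude by \eqref{A1} again.
\end{proof}

\subsection{Solutions and test sequences}

A \emph{solution} on $[0,T_0)$ is a function $f\in C([0,T_0),X_1^+)$ such that $f(0)=\mathring f$, $\lambda f\in L^1_{loc}((0,T_0),X_1)$, and the $f_i$ are locally absolutely continuous on $(0,T_0)$ and satisfy \eqref{eq} almost everywhere. The series in \eqref{eq} then converge, by \eqref{crude}. The solution is \emph{global} if $T_0=\infty$. It is \emph{of order} $p>1$ if
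\[
\sup_{t\le T}\|f(t)\|_p+\int_0^T\|\lambda f\|_p\,dt<\infty\qquad\text{for all }T<T_0 .
\]
For $p\ge1$ we call $\phi$ a \emph{$p$-test sequence} if $\phi_0=0$ and $|\phi_i-\phi_{i-1}|\le Bi^{p-1}$ for some $B$. We also put
\[
\tilde k_{i,j}=\frac{\rho_i}{\rho_i+\rho_j}k_{i,j},\quad\text{so that}\quad k_{i,j}=\tilde k_{i,j}+\tilde k_{j,i},\quad\tilde k_{i,j}\le\rho_i .
\]

\begin{lemma}\label{lmT}
A $p$-test sequence satisfies
\begin{equation}\label{test}
|\cL\phi_i|\le CBi^p\lambda_i,\qquad|\phi_{i+j}-\phi_i|+|\phi_j|\le2^pBi^{p-1}j^p .
\end{equation}
If $f$ is a solution, of order $p$ in case $p>1$, then
\begin{equation}\label{weak}
\frac d{dt}\langle f,\phi\rangle=\langle f,\cL\phi\rangle+\sum_{i,j}\tilde k_{i,j}f_if_j(\phi_{i+j}-\phi_i-\phi_j).
\end{equation}
This holds in integrated form on every $[\tau,t]\subset(0,T_0)$, and also with $\tau=0$ if $p>1$. A solution of order $p$ belongs to $C([0,T_0),X_p)$.
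\end{lemma}

\begin{proof}
For $0\le j\le i$ we have $|\phi_i-\phi_j|\le Bi^{p-1}(i-j)$. Together with $i+j\le2ij$, this gives the second bound in \eqref{test}. It also gives $|\phi_i/i-\phi_j/j|\le2Bi^{p-1}(1-j/i)$ for $j\ge1$, so the first bound follows from \eqref{L} and \eqref{A0}.

For finitely supported $\phi$, identity \eqref{weak} follows from \eqref{eq} and \eqref{crude}. In general we apply it to
\begin{equation}\label{cut}
\phi^R_i=\phi_i\min\{1,(2-i/R)_+\},
\end{equation}
which is a $p$-test sequence with constant $3B$. By \eqref{test} the terms on the right are dominated, uniformly in $R$, by series with sum at most $C(1+\|f\|_p)\|\lambda f\|_p$. Hence we can let $R\to\infty$. The choice $\phi_i=i^p$ shows that $\|f(t)\|_p$ is continuous. Since the components are continuous too, $f$ is continuous in $X_p$.
\end{proof}

By symmetry, $\tilde k_{i,j}$ can be replaced by $\frac12k_{i,j}$ in \eqref{weak}. Taking $\phi_i=i$, we see that every solution obeys the mass balance
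\begin{equation}\label{mass}
\frac d{dt}\|f\|_1=\sum_i(g_i-d_i-is_i)f_i .
\end{equation}
In particular, all our solutions conserve mass when $g=d=s=0$.

\section{Global well-posedness}\label{secGlo}

In this section \eqref{A1} and \eqref{A2} are always in force. In the estimates, $[0,T]$ is a compact interval on which the solutions are defined.

\subsection{A priori analysis}

\begin{lemma}\label{lmA}
Every solution satisfies $\|f(t)\|_1\le e^{\omega t}\|\mathring f\|_1$. If it is of order $p$, then
\begin{equation}\label{apriori}
\sup_{t\le T}\|f(t)\|_p+\int_0^T\|\lambda f\|_p\,dt\le C(p,T,\|\mathring f\|_p).
\end{equation}
If \eqref{K} holds and $\max\{r,0\}<\sigma<1$, then every solution satisfies
\begin{equation}\label{sub}
\int_0^T\|\lambda f\|_\sigma\,dt\le C(\sigma,T,\|\mathring f\|_1).
\end{equation}
The same constants work if $g$ and $k$ are replaced by smaller coefficients.
\end{lemma}

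\begin{proof}
(a) The bound on the mass follows from \eqref{mass}, \eqref{A2} and continuity at $t=0$.

(b) Let $1<p\le2$. Then $(i+j)^p-i^p-j^p\le pi^{p-1}j$ for all $i,j$, as is seen by differentiating in $j$. Hence \eqref{weak} and \eqref{lyap} give
\[
\frac d{dt}\|f\|_p+c\|\lambda f\|_p\le C\|f\|_p+p\|f\|_1\|\rho f\|_{p-1}.
\]
By \eqref{A1}, $\|\rho f\|_{p-1}\le C_\eps\|f\|_p+\eps\|\lambda f\|_p$. We choose $\eps$ small in terms of the mass bound and apply the Gronwall inequality.

For $p>2$ we use $(i+j)^p-i^p-j^p\le C(i^{p-1}j+ij^{p-1})$. This produces one more term, $C\|\rho f\|_1\|f\|_{p-1}\le C\|\lambda f\|_2\|f\|_p$. The integral of $\|\lambda f\|_2$ has just been bounded, so the same argument applies.

(c) For $w=w^{(\sigma)}$ with $\sigma<1$ we have $w_{i+j}-w_i-w_j\le j$. Thus
\[
\frac d{dt}\langle f,w\rangle+c\|\lambda f\|_\sigma\le C\|f\|_1+\|f\|_1\|\rho f\|_0 .
\]
We absorb the last term by \eqref{absorb}, integrate over $[\tau,T]$ and let $\tau\to0$.

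Decreasing $g$ and $k$ affects neither $\lambda$ nor any of the hypotheses, which proves the last claim.
\end{proof}

\begin{lemma}\label{lmC}
Let $f^n$ be global solutions, each of every order, of \eqref{eq} with $g,k$ replaced by coefficients $g^n\le g$, $k^n\le k$ that converge termwise to $g,k$. Suppose that $f^n(0)\to\mathring f$ in $X_p$, where either $p>1$, or $p=1$ and \eqref{P} and \eqref{K} hold with $r<1$. Then a subsequence converges, componentwise and for each $t$, to a global solution $f$ of \eqref{eq}. If $p>1$, then $f$ is of order $p$ and the convergence of each component is uniform on bounded intervals. If \eqref{P} holds, then $f\in C((0,\infty),X_q)$ for every $q$.
\end{lemma}

\begin{proof}
(a) Let $p>1$. By \eqref{apriori},
\begin{equation}\label{tail}
\int_0^T\sum_{j>R}j\lambda_jf^n_j\,dt\le CR^{1-p}.
\end{equation}
Combining this with \eqref{crude} and the mass bound, we get
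\[
|f_i^n(t)-f_i^n(\tau)|\le C_{i,R}|t-\tau|+C_iR^{1-p}\qquad\text{for all }R.
\]
So each component is equicontinuous, and along a subsequence all components converge locally uniformly. The limit satisfies \eqref{apriori} by Fatou's lemma, and hence is continuous in $X_1$. By \eqref{crude} and \eqref{tail} we can pass to the limit in the integrated equations.

(b) Assume \eqref{P}. Then $\int_0^T\|f^n\|_q\,dt\le C$ for some $q>1$. Indeed, if $p>1$ we take $q=p+\gamma$. If $p=1$ we take $q=\sigma+\gamma$ in \eqref{sub}, with $\sigma$ close to $1$. Given $\tau>0$, there is therefore $t_n\in(0,\tau)$ with $\|f^n(t_n)\|_q\le C/\tau$. Starting \eqref{apriori} at $t_n$, we bound $\sup_{[\tau,T]}\|f^n\|_q$, $\int_\tau^T\|\lambda f^n\|_q\,dt$ and hence $\int_\tau^T\|f^n\|_{q+\gamma}\,dt$, uniformly in $n$. By iteration these bounds hold for all $q$ and all $\tau>0$, and any limit inherits them.

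(c) Let $p=1$. By (b), the argument of (a) applies on every $[\tau,T]$ with $\tau>0$. It yields a limit $f$ that solves the equations on $(0,\infty)$ and satisfies $\|f(t)\|_1\le e^{\omega t}\|\mathring f\|_1$. To identify its initial value, note that
\[
\frac{df^n_i}{dt}\ge-\Bigl(\theta_i+\sum_jk_{i,j}f^n_j\Bigr)f^n_i\ge-\bigl(C_{i,R}+\kappa R^{r-\sigma}\|\lambda f^n\|_\sigma\bigr)f^n_i .
\]
By \eqref{sub}, $f_i(t)\ge\mathring f_i\exp(-C_{i,R}t-CR^{r-\sigma})$ for all $R$, so $\liminf_{t\to0}f_i(t)\ge\mathring f_i$. By dominated convergence,
\[
\|f(t)-\mathring f\|_1=\|f(t)\|_1-\|\mathring f\|_1+2\sum_ii(\mathring f_i-f_i(t))_+\to0\quad\text{as }t\to0.\qedhere
\]
\end{proof}

In the next estimate only one of the two solutions needs an extra moment.

\begin{lemma}\label{lmS}
Let $f,u$ be solutions and $v=f-u$. Suppose that either $q=1$ and \eqref{K} holds with $r<1$, or $q>1$ and both solutions are of order $q$. If $\int_0^T\|\rho f\|_q\,dt<\infty$, then
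\[
\|v(t)\|_q\le C\|v(\tau)\|_q,\qquad0\le\tau\le t\le T.
\]
If $q>1$, then also $\int_\tau^T\|\lambda v\|_q\,dt\le C\|v(\tau)\|_q$. The constant depends on the solutions only through $\int_0^T\|\rho f\|_q\,dt$ and $\sup_{t\le T}\|u\|_q$.
\end{lemma}

\begin{proof}
Put $\sigma=q$ if $q>1$, and take $\sigma\in(\max\{r,0\},1)$ if $q=1$. In both cases $w=w^{(\sigma)}$ is a $q$-test sequence comparable with $i^q$. Let $\phi$ be its cut-off \eqref{cut}. We multiply the equation for $v_i$ by $\phi_i\operatorname{sgn}v_i$, sum, and use $f_if_j-u_iu_j=v_iu_j+f_iv_j$. The off-diagonal entries of $\cL$ are non-negative, so for almost all $t$
\begin{align*}
\frac d{dt}\langle|v|,\phi\rangle&\le\langle|v|,\cL\phi\rangle+\sum_{i,j}\tilde k_{i,j}|v_i|u_j(\phi_{i+j}-\phi_i+\phi_j)\\
&\qquad+\sum_{i,j}\tilde k_{i,j}f_i|v_j|(\phi_{i+j}-\phi_j+\phi_i)\\
&\le\langle|v|,\cL\phi\rangle+C\|u\|_q\|\rho v\|_{q-1}+C\|\rho f\|_q\|v\|_q .
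\end{align*}
In the last step we used \eqref{test} and $\tilde k_{i,j}\le\rho_i$.

We integrate over $[\tau,t]$ with $\tau>0$ and remove the cut-off, which \eqref{test} allows. Then \eqref{lyap} gives, in integrated form,
\[
\frac d{dt}\langle|v|,w\rangle+c\|\lambda v\|_\sigma\le C\|u\|_q\|\rho v\|_{q-1}+C(1+\|\rho f\|_q)\|v\|_q .
\]
Now $\|\rho v\|_{q-1}\le\eps\|\lambda v\|_\sigma+C_\eps\|v\|_q$, by \eqref{A1} if $q>1$ and by \eqref{absorb} if $q=1$. The Gronwall inequality gives the result for $\tau>0$, and continuity extends it to $\tau=0$.
\end{proof}

\subsection{Global non-negative solutions}

\begin{theorem}\label{thMain}
Assume \eqref{A1} and \eqref{A2}, and let $\mathring f\in X_p^+$ with $p>1$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a global solution $f\in C([0,\infty),X_p^+)$ of order $p$.
\item[(ii)] If \eqref{K} holds with $r<1$ and $p\ge1+r$, then $f$ is the only solution. If $p>2$, then, without any further assumption, $f$ is the only solution of any order greater than one.
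\item[(iii)] Let $\theta_i+\rho_i\le Ci^r\lambda_i$ for some $r\in[0,1]$, which is always true for $r=1$, and let $p\ge1+2r$. Then $f$ is classical:
\[
\lambda f\in C((0,\infty),X_{p-r}),\qquad f\in C^1((0,\infty),X_{p-2r}).
\]
\item[(iv)] If \eqref{P} holds and $\theta$ is polynomially bounded, then $f$ can be chosen in $C^1((0,\infty),X_q)$ for every $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $g^n_i=g_i\mathbf 1_{\{i<n\}}$ and $k^n_{i,j}=k_{i,j}\mathbf 1_{\{i+j\le n\}}$, and take the datum $\mathring f_i\mathbf 1_{\{i\le n\}}$. Then \eqref{eq} reduces to $n$ ordinary differential equations that preserve non-negativity. The mass bound makes their solution global. Lemmas \ref{lmC} and \ref{lmT} yield (i).

(b) If $p\ge1+r$, then $\|\rho f\|_1\le\kappa\|\lambda f\|_p$, and Lemma \ref{lmS} applies with $q=1$. If $p>2$ and $u$ is a solution of order $p'>1$, the lemma applies with $q=\min\{p',p-1\}$, because $\|\rho f\|_q\le C\|\lambda f\|_p$. This proves (ii).

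(c) Let $F(f)$ denote the right-hand side of \eqref{eq}. For $q\ge1$, its linear part is bounded in $X_q$ by $C\|\theta f\|_q$. The bilinear form $Q$ of the coagulation terms satisfies
\[
\|Q(f,u)\|_q\le C\bigl(\|\rho f\|_q\|u\|_q+\|f\|_q\|\rho u\|_q\bigr).
\]
In the situation of (iv), $f$ is continuous in every $X_q$ for $t>0$ by Lemma \ref{lmC}. Hence so is $F(f)$, and (iv) follows.

(d) In the situation of (iii), put $q=p-r>1$. By (c), $F(f)\in L^1((0,T),X_q)$ for all $T$. For $0<h<1$, Lemma \ref{lmS} with $u=f(\cdot+h)$ gives
\[
\int_\tau^T\|\lambda(f(t+h)-f(t))\|_q\,dt\le C\|f(\tau'+h)-f(\tau')\|_q,\qquad0<\tau'<\tau .
\]
The mean of the right-hand side over $\tau'\in(0,\tau)$ is at most $Ch/\tau$. Dividing by $h$ and using Fatou's lemma, we obtain $\int_\tau^T\|\lambda\,df/dt\|_q\,dt<\infty$. Since $\lambda f(t)\in X_q$ for almost all $t$, it follows that $\lambda f\in C((0,\infty),X_q)$. By (c), $F(f)$ is then continuous in $X_{q-r}$, which proves (iii).
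\end{proof}

\begin{remark}
Theorem \ref{thMain} contains the result of \cite{BJS}. Since $1-x^{p_0-1}\le\max\{1,p_0-1\}(1-x)$ on $[0,1]$, the first condition in \eqref{old} implies $1+\theta_i\le C\lambda_i$. Thus \eqref{A1}, {\rm(K$_0$)} and the hypothesis of (iii) with $r=0$ hold, even for $\alpha=1$. For every $\mathring f\in X_p^+$ we obtain a unique solution, with
\[
f\in C([0,\infty),X_p)\cap C^1((0,\infty),X_p),\qquad\theta f\in C((0,\infty),X_p).
\]
By uniqueness it coincides with the solution of \cite{BJS} for the data considered there. Conditions \eqref{A1} and \eqref{A2} also allow a kernel that is larger by a factor $o(i)$. They allow rates $d_i,s_i$ that are not controlled by $a_i$, and fragmentation with $\delta_i\to0$, such as that of Becker--D\"oring type.
\end{remark}

\subsection{Data of finite mass}

We call the coefficients \emph{regular} if there are $\gamma>0$ and $0\le r<1$ such that \eqref{P} holds and
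\begin{equation}\tag{R}\label{R}
\begin{gathered}
|\nabla a_i|+|\nabla s_i|\le Ci^{\gamma-1},\qquad|\nabla g_i|+|\nabla d_i|\le Ci^{\gamma+r-1},\\
\sum_{j\le i}j|b_{j,i+1}-b_{j,i}|\le C,\qquad k_{i,j}+i|k_{i+1,j}-k_{i,j}|\le C(i+j)^{\gamma+r}.
\end{gathered}
\end{equation}
In this case
\begin{equation}\label{Rcons}
c_1i^\gamma-C\le a_i+s_i\le Ci^\gamma,\qquad g_i+d_i\le Ci^{\gamma+r},
\end{equation}
where $c_1>0$. The lower bound follows from \eqref{P} and $d_i/i=o(i^\gamma)$. Conditions \eqref{A1} and \eqref{K} hold with $\rho_i=Ci^{\gamma+r}$.

Lemma \ref{lmS} is not sufficient here, since $\|\rho f\|_1$ need not be integrable at $t=0$. Instead we estimate the dual linearized problem in a norm with two parts. The bound on differences controls coagulation, while the bound on the sequence itself controls the variation of the unbounded fragmentation rate.

\begin{lemma}\label{lmD}
If the coefficients are regular, then any two solutions $f,u$ satisfy
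\[
\|f(t)-u(t)\|_0\le C\|f(0)-u(0)\|_1,\qquad t\le T,
\]
where $C$ depends on the solutions only through their initial masses.
\end{lemma}

\begin{proof}
(a) Fix $\sigma\in(r,1)$ and put
\[
w=w^{(\sigma)},\qquad v=f-u,\qquad h=\tfrac12(f+u),\qquad m(t)=1+\|h(t)\|_{\gamma+r}.
\]
By Lemma \ref{lmA} and \eqref{P}, $\|h\|_1\le C$ and $\int_0^Tm\,dt\le C$. By \eqref{weak}, every $1$-test sequence satisfies
\begin{equation}\label{dual}
\frac d{dt}\langle v,\phi\rangle=\langle v,\cA(t)\phi\rangle,
\end{equation}
where $\cA=\cL+\cK$ and $\cK\phi_i=\sum_jk_{i,j}h_j(\phi_{i+j}-\phi_i-\phi_j)$.

For $K\ge1$, let $E$ be the Banach space of $1$-test sequences with the norm
\[
\|\phi\|_E=\sup_{i\ge1}\max\{|\phi_i|/w_i,\ |\nabla\phi_i|/K\}.
\]
For $N\ge1$ put $\chi_i=\min\{1,(N/i)^{\gamma+1}\}$, so that $|\nabla\chi_i|\le C\chi_i/i$. Choose $C_N$ such that
\[
\beta(t):=C_Nm(t)\ge\chi_i\Bigl(\theta_i+\sum_jk_{i,j}h_j(t)\Bigr)\quad\text{for all }i.
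\]
We claim that, for suitable $K$ and $C$ independent of $N$,
\begin{equation}\label{claim}
\|\beta(t)I+\chi\cA(t)\|_{E\to E}\le\beta(t)+Cm(t).
\end{equation}

(b) In this step, constants without a subscript $K$ depend neither on $K$ nor on $N$. Let $\|\phi\|_E\le1$ and $\psi=\nabla\phi$. Then $|\phi_i|\le2i$, $|\psi_i|\le K$ for all $i\ge0$, and $|\phi_{i+j}-\phi_i-\phi_j|\le2K\min\{i,j\}$. By \eqref{R} and \eqref{Rcons},
\begin{equation}\label{Abound}
|\cK\phi_i|\le CK(i^{\gamma+r}+im),\qquad|\cA\phi_i|\le Ci^{\gamma+1}+CK(i^{\gamma+r}+im).
\end{equation}
The matrix $\beta I+\chi\cL$ has non-negative entries. Hence \eqref{lyap}, \eqref{P} and $\sigma>r$ give
\begin{align*}
|\beta\phi_i+\chi_i\cA\phi_i|&\le\beta w_i+\chi_i\bigl(Cw_i-ci^{\gamma+\sigma}+CK(i^{\gamma+r}+im)\bigr)\\
&\le(\beta+C_Km)w_i .
\end{align*}

For the differences, a direct computation shows that
\begin{align*}
\nabla(\cA\phi)_i&=g_i(\psi_{i+1}-\psi_i)+d_i(\psi_{i-1}-\psi_i)+\sum_jk_{i,j}h_j(\psi_{i+j}-\psi_i)\\
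&\quad-(a_i+s_i)\psi_i+R_i,
\end{align*}
where
\begin{align*}
R_i&=\psi_{i+1}\nabla g_i-\psi_i\nabla d_i-\phi_{i+1}\nabla(a+s)_i+\sum_{j\le i}(a_{i+1}b_{j,i+1}-a_ib_{j,i})\phi_j\\
&\quad+\sum_j(k_{i+1,j}-k_{i,j})h_j(\phi_{i+1+j}-\phi_{i+1}-\phi_j).
\end{align*}
We estimate the third and fourth terms of $R_i$ using only $|\phi_j|\le2j$, so their bounds do not involve $K$. From \eqref{R} and \eqref{Abound} we get
\[
\chi_i|R_i|+|\nabla\chi_i|\,|\cA\phi_{i+1}|\le\chi_i\bigl(C_1i^\gamma+CK(i^{\gamma+r-1}+m)\bigr).
\]
Now $\nabla(\chi\cA\phi)_i=\chi_i\nabla(\cA\phi)_i+\nabla\chi_i\,\cA\phi_{i+1}$. The expression $\beta\psi_i+\chi_i(\nabla(\cA\phi)_i-R_i)$ is a combination of entries of $\psi$ whose coefficients are non-negative and add up to $\beta-\chi_i(a_i+s_i)$. By \eqref{Rcons}, therefore,
\[
|\beta\psi_i+\nabla(\chi\cA\phi)_i|\le K\beta+\chi_i\bigl((C_1-c_1K)i^\gamma+CK(i^{\gamma+r-1}+m)\bigr).
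\]
Fix $K=1+2C_1/c_1$. Since $r<1$, the right-hand side is at most $K(\beta+Cm)$. This proves \eqref{claim}.

(c) The same estimates show that, for fixed $N$, $h\mapsto\chi\cA$ is a continuous affine map from $X_{\gamma+1}$ to the bounded operators on $E$. Also, $h\in L^1_{loc}((0,T],X_{\gamma+1})$ by \eqref{P} and the definition of a solution. Hence, for $0<\tau<t\le T$ and $\|\phi^*\|_E\le1$, the linear problem
\[
\phi'=-\chi\cA\phi\quad\text{on }[\tau,t],\qquad\phi(t)=\phi^*,
\]
has an absolutely continuous solution in $E$. Applying \eqref{claim} and the Gronwall inequality to $\phi(t')\exp\int_{t'}^t\beta$, we find that $\|\phi\|_E\le\exp(C\int_0^Tm\,dt)\le C$, uniformly in $N$ and $\tau$.

By \eqref{dual} and the product rule,
\[
\langle v(t),\phi^*\rangle=\langle v(\tau),\phi(\tau)\rangle+\int_\tau^t\langle v,(1-\chi)\cA\phi\rangle\,dt'.
\]
By \eqref{Abound}, the last integral is bounded by $C\int_\tau^t\sum_{i>N}(i^{\gamma+1}+im)|v_i|\,dt'$, which tends to $0$ as $N\to\infty$. Thus $|\langle v(t),\phi^*\rangle|\le C\|v(\tau)\|_1$. We take $\phi_i^*=\frac12\operatorname{sgn}v_i(t)$ and let $\tau\to0$.
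\end{proof}

\begin{theorem}\label{thMass}
Assume \eqref{A1}, \eqref{A2}, \eqref{P} and \eqref{K} with $r<1$. For each $\mathring f\in X_1^+$, problem \eqref{eq} has a global solution $f$ such that $f\in C((0,\infty),X_q)$ for every $q$. If $\theta$ is polynomially bounded, then also $f\in C^1((0,\infty),X_q)$. If $r<0$, or if the coefficients are regular, then $f$ is the only solution.
\end{theorem}

\begin{proof}
Existence and regularity follow from Lemma \ref{lmC} with $p=1$, as in parts (a) and (c) of the proof of Theorem \ref{thMain}. If $r<0$, then \eqref{sub} with $\sigma\ge1+r$ shows that $\|\rho f\|_1$ is integrable on $(0,T)$, so Lemma \ref{lmS} gives uniqueness. In the regular case we use Lemma \ref{lmD}.
\end{proof}

\begin{remark}
If \eqref{old} holds and $a_i\ge ci^\gamma$ for $i\ge2$, then \eqref{K} holds with $r=-\gamma(1-\alpha)<0$. In that case the result of \cite{BJS} extends to all data of finite mass.

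For uniform binary fragmentation, $b_{j,i}=2/(i-1)$, we have $\delta_i\ge1/3$, and the sum in \eqref{R} is at most $3$. Combine it with the rates \eqref{power}, where $\mu,\nu\ge0$, $\gamma>0$ and $\mu+\nu<1+\gamma$. Let $g_i$, $d_i$ and $s_i$ be multiples of powers of $i$, with exponents at most $1$, less than $1+\gamma$ and at most $\gamma$, respectively. These coefficients are regular and satisfy \eqref{A2}. So the problem has a unique global solution for every datum of finite mass, and this solution is classical for $t>0$.
\end{remark}

\section{Examples}\label{secEx}

Coefficients that are not mentioned in an example are zero. The fragmentation rates are specified for $i\ge2$, and $\eps_i=(\ln i)^{-1/2}$.

\subsection{The non-existence scenario}

\paragraph{Example 1.} We show that the small factor $\eps$ in \eqref{A1} is needed. The argument with a moment of order less than one is classical, cf. \cite{VZ,EMP}. Let $\gamma,\kappa>0$ and
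\[
a_i=i^\gamma,\qquad b_{j,i}=\frac2{i-1},\qquad k_{i,j}=\kappa(ij^\gamma+ji^\gamma).
\]
We can take $\rho_i=\kappa i^{1+\gamma}\le3\kappa i\lambda_i$. Put $m=\max\{0,1-\gamma\}$ and $\phi_i=i^m$ for $i\ge1$. Then $\cL\phi_i\le i^{\gamma+m}$ and
\[
\phi_i+\phi_j-\phi_{i+j}\ge(2-2^m)\min\{i,j\}^m,\qquad k_{i,j}\min\{i,j\}^m\ge\kappa i^{\gamma+m}j .
\]
By \eqref{weak}, a solution of mass $M$ satisfies
\[
\frac d{dt}\|f\|_m\le\Bigl(1-\tfrac12(2-2^m)\kappa M\Bigr)\|f\|_{\gamma+m}.
\]
Since $\|f\|_{\gamma+m}\ge M$, there is no global solution if $(2-2^m)\kappa M>2$.

\paragraph{Example 2.} Condition \eqref{A2} cannot be relaxed to $g_i=O(i^\gamma)$ for any $\gamma>1$. Let $g_i=a_i=i^\gamma$, $g_1=1$, $b_{j,i}=2/(i-1)$ and $k_{i,j}=ij$. Then \eqref{A1} holds. For $\phi_i=i-1$, $i\ge1$, we have $\cL\phi_i=g_i-a_i\ge0$. Hence $Y=\|f\|_1-\|f\|_0$ satisfies
\[
Y'\ge\tfrac12\|f\|_1^2\ge\tfrac12Y^2,
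\]
and no non-zero datum has a global solution.

The same computation applies to Example 4 of \cite{BJS}, whose coefficients violate \eqref{A2}. There the fragmentation is binary, $g_i=a_i=i^{5/2}$ and $d_i=s_i=1$ (except that $a_1=d_1=0$), $k_{i,j}=(i+1)(j+1)/200$ and $Y(0)=1840$. We get $\cL\phi_i\ge-i$ and then $Y'\ge Y(Y/400-1)$. So the solution ceases to exist by the time $\ln(23/18)<1/4$, and the equilibrium observed there numerically is an effect of the truncation.

\paragraph{Example 3.} The restriction $r<1$ in Theorem \ref{thMass} cannot be removed. Let $a_i=i$ and $b_{i',i}=i/i'$ with $i'=\lceil i/2\rceil$, and let $k_{1,i}=k_{i,1}=\eps_ii^2$ for $i\ge3$. Then \eqref{A1}, \eqref{A2} and \eqref{P} hold. Take $\mathring f\in X_1^+$ with $\mathring f_1>0$ and $\sum_ii\sqrt{\ln i}\,\mathring f_i=\infty$, and suppose that a solution exists on some interval.

The $1$-test sequence $\phi_i=i\min\{\sqrt{\ln i},R\}$ is superadditive. It satisfies $\cL\phi_2\ge-4$ and $\cL\phi_i\ge-k_{1,i}$ for $i\ge3$. With $\ell=\sum_ik_{1,i}f_i$, identity \eqref{weak} gives
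\[
\int_0^t(\ell+4f_2)\,d\tau\ge\langle\mathring f,\phi\rangle-\langle f(t),\phi\rangle .
\]
As $f(t)\in X_2$ for almost all $t$, letting $R\to\infty$ shows that $\int_0^t\ell\,d\tau=\infty$ for all $t>0$. But $f_1'=4f_2-\ell f_1$, so $f_1(t)\le4\int_0^tf_2\,d\tau$. This contradicts the continuity of $f_1$ at $t=0$.

\subsection{The non-uniqueness scenario}

\begin{theorem}\label{thSharp}
Let $r\le1$ and $p\ge1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For all coefficients satisfying \eqref{A1}, \eqref{A2}, \eqref{P} and \eqref{K}, and all $\mathring f\in X_p^+$, problem \eqref{eq} has exactly one global solution (of order $p$, if $p>1$).
\item[(ii)] $p\ge1+r$ and $(r,p)\notin\{(0,1),(1,2)\}$.
\end{enumerate}
If (ii) fails, there are such coefficients, with $g=d=s=0$, and a datum in $X_p^+$ for which two mass-conserving solutions exist, both classical for $t>0$.
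\end{theorem}

Theorems \ref{thMain} and \ref{thMass} show that (ii) implies (i). The rest is proved by Examples 4 and 5, which share one mechanism. The datum contains no dimers, and large clusters produce dimers only after catching one. An infinitesimal seed of dimers is then amplified by clusters of sizes $J_n$ at times $\tau_n$, with $n$ descending from infinity.

In both examples, the pure fragmentation equation with the datum $\mathring f_i\mathbf 1_{\{i\le J_N\}}$ has a solution in which no dimers appear and no collisions occur. It therefore solves \eqref{eq}. Letting $N\to\infty$ in Lemma \ref{lmC}, we obtain a first solution, with $f_2\equiv0$.

For the second one, add $\xi_N/c_0$ dimers to the same truncated datum. The constant $c_0>0$ and the sequence $\xi_n\to0$ are specified below. Let $f^N$ be the corresponding solution, which is of every order by Theorem \ref{thMain}, and put $x=f_2^N$. The equation for $x$ has the form $x'=G-\ell x$ with $G,\ell\ge0$. We will find $c_0$, independent of $N$, such that $\int_0^1\ell\,dt\le-\ln c_0$. Then
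\begin{equation}\label{dimer}
x(t)\ge\xi_N+c_0\int_0^tG\,d\tau,\qquad t\le1 .
\end{equation}
We will also find $T\le1$ and $n_0$, independent of $N$, such that $\tau_{n_0}\le T$ and, for $n_0<n\le N$,
\begin{equation}\label{step}
x\ge\xi_n\ \text{ on }[\tau_n,T]\quad\Longrightarrow\quad x\ge\xi_{n-1}\ \text{ on }[\tau_{n-1},T].
\end{equation}
By downward induction, $f_2^N(T)\ge\xi_{n_0}$. Lemma \ref{lmC} then gives a solution with the datum $\mathring f$ and $f_2(T)>0$. Since \eqref{P} holds and $\theta$ is polynomially bounded, both solutions are classical for $t>0$.

\paragraph{Example 4.} This example covers $0<r<1$ with $1\le p<1+r$, and also $(r,p)=(0,1)$. We use blocks $I_n$, $n\ge1$, consisting of $m_n$ consecutive powers of two, the largest being $J_n$, and masses $\mu_n$. If $r>0$, we fix $p'\in(p,1+r)$ and take
\[
I_n=\{4^n\},\qquad m_n=1,\qquad\mu_n=J_n^{1-p'}.
\]
If $r=0$, we take
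\[
I_n=\{2^l:4^n<l\le2\cdot4^n\},\qquad m_n=4^n,\qquad\mu_n=2^{-n}.
\]
For $i\in I_n$ let $a_i=a_{i+2}=J_n$ and $k_{2,i}=k_{i,2}=\kappa_n:=J_n^{1+r}$. An $i$-cluster with $i\in I_n$ splits into two halves if $i/2\in I_n$, and into monomers otherwise. An $(i+2)$-cluster splits into dimers. All other clusters have $a_i=i$ and split into monomers. Then $\delta_i\ge1/2$, and \eqref{A1}, \eqref{A2}, \eqref{P} and \eqref{K} hold. The datum $\mathring f_{J_n}=\mu_n/J_n$, with all other entries zero, lies in $X_p^+$.

Let $n\le N$. Solving the triangular linear system for the block $I_n$, we find that its mass $U_n=\sum_{i\in I_n}if_i^N$ is
\[
U_n=\mu_nS_ne^{-P_n},\qquad P_n(t)=\kappa_n\int_0^tx\,d\tau,\qquad S_n(t)=e^{-J_nt}\sum_{l<m_n}\frac{(J_nt)^l}{l!}.
\]
We have $\int_0^\infty S_n\,dt=m_n/J_n$. Markov's inequality for the Poisson distribution gives $S_n(t)\ge1-J_nt/m_n$. The first of these facts yields
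\[
\int_0^1\ell\,dt\le2+\sum_n\frac{J_n^r\mu_nm_n}{\min I_n}<\infty,
\]
which defines $c_0$.

Put $T=1$, $\tau_n=m_n/(4J_n)$ and $\xi_n=1/(\kappa_n\tau_n)=4/(m_nJ_n^r)$. Then $3\tau_n\le\tau_{n-1}\le1$. If $x\ge\xi_n$ on $[\tau_n,1]$, then $P_n(2\tau_n)\ge1$. Since $S_n\ge1/2$ on $[0,2\tau_n]$,
\[
\int_0^{2\tau_n}\kappa_nxU_n\,dt\ge\tfrac12\mu_n(1-e^{-1})\ge\tfrac14\mu_n .
\]
The mass $z_n=\sum_{i\in I_n}(i+2)f^N_{i+2}$ satisfies $z_n'\ge\kappa_nxU_n-J_nz_n$, and $G\ge J_nz_n/2$. As $J_n\tau_n\ge1/4$, it follows that
\[
\int_0^{3\tau_n}G\,dt\ge\tfrac18(1-e^{-1/4})\mu_n\ge\tfrac1{40}\mu_n .
\]
By \eqref{dimer}, $x\ge c_0\mu_n/40$ on $[\tau_{n-1},1]$. In both cases $\mu_n/\xi_{n-1}=\mu_nm_{n-1}J_{n-1}^r/4\to\infty$, so \eqref{step} holds for large $n$.

\paragraph{Example 5.} It remains to treat $r=1$, $p\le2$, and it suffices to take $p=2$. Here we need extra amplification, which comes from clusters that feed on trimers while they break up.

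Call the sizes $6,9,12,\dots$ \emph{active}. For active $i$ put $i'=3\lceil i/6\rceil\in[i/2,2i/3]$ and
\[
a_i=i^3,\qquad b_{2,i}=\frac{\eps_ii}{2},\qquad b_{i',i}=\frac{(1-\eps_i)i}{i'},\qquad k_{3,i}=k_{i,3}=\eps_ii^4 .
\]
All other clusters have $a_i=i$ and split into monomers. Let $J_n=4^n$, so that $J_n+2$ is active, and let $k_{2,J_n}=k_{J_n,2}=\kappa_n:=\eps_{J_n}J_n^2$. Then $\delta_i\ge1/3$, and \eqref{A1}, \eqref{A2} and \eqref{P} hold. The datum $\mathring f_3=2$, $\mathring f_{J_n}=(nJ_n)^{-2}$, with all other entries zero, lies in $X_2^+$.

For $n\le N$ the component $y_n=f^N_{J_n}$ satisfies $y_n'=-(J_n+\kappa_nx)y_n$. Hence $\int_0^1\ell\,dt\le2+\sum_nJ_n^{-1}$, which defines $c_0$. Put $\tau_n=1/J_n$ and $\xi_n=1/(\kappa_n\tau_n)=\sqrt{\ln J_n}/J_n$. By Lemma \ref{lmC}, after passing to a subsequence, there is $T\in(0,1]$ such that $f_3^N\ge1$ on $[0,T]$ for all $N$. Let $n$ be large and $x\ge\xi_n$ on $[\tau_n,T]$. As in Example 4,
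\begin{equation}\label{input}
\int_0^{2\tau_n}\kappa_nxy_n\,dt\ge e^{-2}(1-e^{-1})(nJ_n)^{-2}.
\end{equation}

Let $H=2^n$, $\psi_i=\exp\sqrt{\ln i}$ and $\zeta_i=(\psi_i-\psi_H)_+$. Define $\phi_i=i\zeta_i$ for active $i$, and $\phi_i=0$ otherwise. Since $0\le\phi_i\le Ci^2$, this is a $3$-test sequence. By \eqref{apriori}, $V=\langle f^N,\phi\rangle$ is bounded on $[0,1]$, uniformly in $n$ and $N$. For active $i$ and $t\le T$,
\[
\cL\phi_i+k_{3,i}f_3^N(\phi_{i+3}-\phi_i)\ge i^4\bigl((1-\eps_i)\zeta_{i'}-(1-3\eps_i)\zeta_i\bigr).
\]
The right-hand side is non-negative if $i\le H$. If $i>H$, it is at least $\eps_ii^4(\zeta_i-\psi_H)$, because $\psi_{i'}\ge\psi_{i/2}\ge(1-\eps_i)\psi_i$. Moreover $2G=\sum_{i\text{ active}}\eps_ii^4f_i^N$. Thus, by \eqref{weak}, the function $W=V+2\psi_H\int_0^tG\,d\tau$ satisfies
\[
W'\ge\kappa_nxy_n\phi_{J_n+2}+\eps_HH^3V .
\]
In particular $W$ is non-decreasing, and \eqref{input} gives $W(2\tau_n)\ge\nu_n:=c\,\psi_{J_n}/(n^2J_n)$.

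Suppose that $2\psi_H\int_0^{3\tau_n}G\,dt\le\nu_n/2$. Then $V\ge W/2$ on $[2\tau_n,3\tau_n]$, and so
\[
V(3\tau_n)\ge\tfrac12\nu_n\exp\bigl(\tfrac12\eps_HH^3\tau_n\bigr)=\tfrac12\nu_n\exp\bigl(2^{n-1}/\sqrt{n\ln2}\bigr).
\]
For large $n$ this contradicts the bound on $V$. Hence, by \eqref{dimer}, $x\ge c_0\nu_n/(4\psi_H)$ on $[3\tau_n,T]\supset[\tau_{n-1},T]$. Finally,
\[
\frac{\nu_n}{\psi_H\xi_{n-1}}\ge cn^{-5/2}\exp\bigl((\sqrt2-1)\sqrt{n\ln2}\bigr)\to\infty,
\]
so \eqref{step} holds for large $n$. This completes the proof of Theorem \ref{thSharp}.\qed

\section{Conclusion}

For \eqref{eq}, the threshold of global solvability for arbitrarily large data lies at kernels of order $i\lambda_i+j\lambda_j$, a full power of the size above the range treated in \cite{BJS}. Below the threshold, Theorem \ref{thSharp} lists exactly the moments that guarantee uniqueness when only the size of the coefficients is known. For regular coefficients the mass alone suffices.

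We have not treated kernels of exactly critical order with small mass, for which we refer to \cite{Lau19,Van}. Our results for data of merely finite mass use the lower bound \eqref{P}, and we do not claim that \eqref{R} is the weakest regularity that restores uniqueness.

\end{document}
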